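\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\ep{\varepsilon}
\newcommand\cL{\mathcal{L}}
\newcommand\cS{\mathcal{S}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\cC{\mathcal{C}}

\title{\bf Pulsating traveling waves in a hybrid reaction-diffusion epidemic model:\\ existence without lower barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a spatially periodic reaction-diffusion system for two pathogen strains that compete and mutate into each other. The system has no comparison principle. Griette and Matano proved that it has a pulsating traveling wave of speed $c$ exactly when $c$ is at least the spreading speed. We give a short proof of this theorem that constructs no lower barrier and does not distinguish the critical speed from the others. A weak source, moving far ahead of the front, keeps the approximate solutions from vanishing. A single lemma on the linearized system then gives the behavior of the wave at both ends, and also excludes slower waves. The same tools give a short proof of the exact decay rate of all traveling waves.
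\end{abstract}

{\small\noindent\textbf{AMS subject classifications (2020).} 35C07, 35K40, 35K57, 92D25.\\
\textbf{Keywords.} Non-cooperative system, pulsating traveling wave, minimal speed, Harnack inequality.}

\section{Introduction}

The subject of this paper is the system
\begin{equation}\label{eq:sys}
\left\{\begin{aligned}
u_t&=\big(\sigma(x)u_x\big)_x+\big(r_u(x)-\kappa_u(x)(u+v)\big)u+\mu_v(x)v-\mu_u(x)u,\\
v_t&=\big(\sigma(x)v_x\big)_x+\big(r_v(x)-\kappa_v(x)(u+v)\big)v+\mu_u(x)u-\mu_v(x)v,
\end{aligned}\right.
\end{equation}
posed for $x\in\R$ with $L$-periodic coefficients. It arises from an SIS model in which $u$ and $v$ are the densities of hosts carrying two strains of a pathogen. The coefficients $r$, $\kappa$ and $\mu$ describe growth, competition and mutation. Mutation makes the coupling cooperative at low densities, but competition prevails at high densities, so solutions do not stay ordered.

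For scalar periodic equations, pulsating waves were constructed in \cite{BH,BHR,Wei}, and their decay was determined by Hamel \cite{Ham}. For cooperative periodic systems see \cite{DDG,DLX}. Systems like \eqref{eq:sys} with constant coefficients are treated in \cite{GR,Gir}. In the periodic case, Alfaro and Griette \cite{AG} obtained one wave by elliptic regularization and degree theory. Girardin and Nadin \cite{GN} consider much more general systems, with H\"older coefficients periodic in space and time, and obtain waves with rational directions and speeds.

The closest work is that of Griette and Matano \cite{GM2}, which follows \cite{GM0,GM1}. They prove that right traveling waves of \eqref{eq:sys} exist precisely for $c\geq c^*_R$, and that all of them decay at the rate predicted by the linearization. They apply Schauder's theorem to a period map on a moving half-line, between an upper and a lower barrier. Most of the effort goes into the lower barrier, which has to be compared with the solution through an auxiliary nonlinear system. The critical speed needs a second and more delicate pair of barriers. Slower waves are excluded by the spreading theorem of \cite{GM1}.

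In that proof the lower barrier does two things: it keeps the fixed point from being zero, and it keeps the wave positive behind the front. We obtain the first by adding a weak source far ahead of the front, so that zero is no longer a solution. For the second we show that the total density $m(t)=u(t,0)+v(t,0)$ of a positive pulsating solution of speed $c\geq c^*_R$ obeys
\begin{equation}\label{eq:idea}
m(t)\leq\eta\quad\Longrightarrow\quad m'(t)\geq\gamma\, m(t)
\end{equation}
for some $\eta,\gamma>0$. We shift time so that $m(0)=\eta$ and send the source to infinity. By \eqref{eq:idea}, the limit tends to zero on one side and stays away from zero on the other. This argument is the same for all $c\geq c^*_R$. It needs no auxiliary cooperative system, no boundary value problem and no spreading theorem. The one tool that we add to the existence proof is the classical Harnack inequality for a scalar equation.

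Several ingredients are borrowed. The period map and the exponential upper barrier are those of \cite{GM0,GM2}. Lemma~\ref{lem:linear} adapts an argument of Berestycki and Hamel \cite{BH} and Hamel \cite{Ham}, in which an extreme value of $u_t/u$ produces an exponential solution; it is used for cooperative systems in \cite{DDG}. Normalizing approximate solutions at a small level is common when comparison fails \cite{BNPR,AG}. For constant coefficients, monotonicity of the leading edge appears in \cite{BNPR,Gir}. Our contribution is to combine these ideas with the moving source, so that lower barriers become unnecessary.

Section~\ref{s:main} states the results. Section~\ref{s:existence} proves the existence theorem. Section~\ref{s:decay}, which is not needed for existence, proves the decay theorem. We do not revisit the other results of \cite{GM2}, on stationary waves, uniqueness, convergence behind the front and asymmetric speeds.

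\section{Main results}\label{s:main}

The hypotheses on the coefficients are those of \cite{GM2}.

\begin{assumption}[Coefficients]\label{as:coef}
The functions $\sigma,r_u,r_v,\kappa_u,\kappa_v,\mu_u,\mu_v$ are continuous and $L$-periodic. All except possibly $r_u,r_v$ are positive, and $\sigma\in C^1(\R)$.
\end{assumption}

We write $w=(w_1,w_2)=(u,v)$ and $|w|=|u|+|v|$. Inequalities between vectors, strict or not, hold in each component. For $w\geq0$, system \eqref{eq:sys} reads $w_t=\cL w-|w|\kappa w$, where
\[
\cL w:=(\sigma w_x)_x+\begin{pmatrix}r_u-\mu_u&\mu_v\\ \mu_u&r_v-\mu_v\end{pmatrix}w,
\qquad \kappa:=\begin{pmatrix}\kappa_u&0\\0&\kappa_v\end{pmatrix}.
\]
We set $r_{\max}:=\max_x\max(r_u,r_v)$ and $\kappa_{\min}:=\min_x\min(\kappa_u,\kappa_v)$.

\subsection{The principal eigenproblem and the critical speeds}

By the Krein--Rutman theorem, for each $\lambda\in\R$ there is exactly one number $k(\lambda)$ for which
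\begin{equation}\label{eq:eigen}
\cL\big(e^{-\lambda x}\Phi_\lambda\big)=k(\lambda)\,e^{-\lambda x}\Phi_\lambda
\end{equation}
has a positive $L$-periodic solution $\Phi_\lambda$. This solution is unique if we require $|\Phi_\lambda(0)|=1$. The function $k$ is analytic and strictly convex, and it grows quadratically at infinity \cite[Proposition 1]{GM1}. The number $k(0)$ is the periodic principal eigenvalue $\lambda_1^{per}$. When $k(0)>0$ we put
\begin{equation}\label{eq:speed}
c^*_R:=\min_{\lambda>0}\frac{k(\lambda)}{\lambda},\qquad
c^*_L:=\min_{\lambda>0}\frac{k(-\lambda)}{\lambda}.
\end{equation}
These are the right and left spreading speeds \cite[Theorem 2.2]{GM1}, but our proofs use only the formulas \eqref{eq:speed}.

If $c\geq c^*_R$, the convex function $k(\lambda)-c\lambda$ is positive at $0$ and nonpositive somewhere in $(0,\infty)$. Hence the equation
\begin{equation}\label{eq:root}
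k(\lambda)=c\lambda
\end{equation}
has real roots, and \emph{all of them are positive}. We call the smallest one $\lambda_c$.

\subsection{Traveling waves}

\begin{definition}[Traveling waves]
Let $c>0$. A function $w$ on $\R^2$ is \emph{pulsating} if $w(t+L/c,x+L)=w(t,x)$ for all $t,x$. A \emph{right traveling wave} of speed $c$ is a nonnegative pulsating solution of \eqref{eq:sys} on $\R^2$ such that, for every $t$,
\begin{equation}\label{eq:limits}
\lim_{x\to+\infty}|w(t,x)|=0,\qquad \liminf_{x\to-\infty}\min\big(u(t,x),v(t,x)\big)>0.
\end{equation}
\emph{Left traveling waves} are defined by reflecting the $x$-axis.
\end{definition}

\begin{theorem}[Existence of traveling waves]\label{thm:exist}
Suppose that Assumption~\ref{as:coef} holds and that $\lambda_1^{per}>0$. Let $c>0$. Then \eqref{eq:sys} has a right traveling wave of speed $c$ if and only if $c\geq c^*_R$. It has a left traveling wave of speed $c$ if and only if $c\geq c^*_L$.
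\end{theorem}

\begin{theorem}[Decay rate of traveling waves]\label{thm:decay}
Under the same hypotheses, let $w$ be any right traveling wave of speed $c$. Put $h(\xi)=e^{-\lambda_c\xi}$ if $c>c^*_R$, and $h(\xi)=\xi e^{-\lambda_c\xi}$ if $c=c^*_R$. Then there is $\alpha\in(0,\infty)$ such that
\[
\frac{w(t,x)}{h(x-ct)}-\alpha\,\Phi_{\lambda_c}(x)\to0\qquad\text{uniformly as }x-ct\to+\infty.
\]
The reflected statement holds for left traveling waves.
\end{theorem}

\begin{remark}
These are Theorems 2.13 and 2.17 of \cite{GM2}. They are stated there for a positive critical speed, a restriction that plays no role below. Nonnegativity of waves is implicit in \cite{GM2}, where $u$ and $v$ are densities.
\end{remark}

The reflection $x\mapsto-x$ preserves Assumption~\ref{as:coef} and turns $k(\lambda)$ into $k(-\lambda)$. It is therefore enough to consider right traveling waves.

\section{Existence of traveling waves}\label{s:existence}

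From now on the hypotheses of Theorem~\ref{thm:exist} are in force and $c>0$ is fixed. We write
\[
T:=L/c,\qquad \xi:=x-ct,\qquad E_\lambda(t,x):=e^{-\lambda\xi}\Phi_\lambda(x).
\]
A pulsating function is periodic along each line $\xi=\text{const}$, and its time translates are pulsating. The function $E_\lambda$ is pulsating, and by \eqref{eq:eigen},
\begin{equation}\label{eq:E}
(\partial_t-\cL)E_\lambda=\big(c\lambda-k(\lambda)\big)E_\lambda .
\end{equation}

\subsection{Compactness of pulsating solutions}

We use the weak and strong maximum principles for scalar parabolic equations, the comparison principle for linear cooperative systems \cite{PW}, and the following two classical facts \cite{AS,Lie}.

\smallskip\noindent
\emph{Harnack inequality.} Let an open rectangle $\Omega$ contain a point $(t_0,x_0)$ and a compact set $D\subset\{t<t_0\}$. If $s\geq0$ solves the scalar equation $s_t=(\sigma s_x)_x+a(t,x)s$ in $\Omega$, then $\max_D s\leq C s(t_0,x_0)$. The constant depends only on $\Omega$, $D$, $(t_0,x_0)$, $\sigma$ and a bound for $|a|$.

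\smallskip\noindent
\emph{Interior estimates.} For the semilinear systems below, a locally bounded family of solutions is bounded in $W^{1,2}_{p,\mathrm{loc}}$ for all $p<\infty$. The coefficients are smooth in $t$, so the same $L^p$ estimates apply to difference quotients in $t$ and bound $w_t$ in $W^{1,2}_{p,\mathrm{loc}}$. Thus $w$, $w_x$, $w_t$ and, by the equation, $w_{xx}$ are locally equicontinuous. The solutions are therefore classical, and the family is precompact in $C^{1,2}_{\mathrm{loc}}$.

\begin{lemma}[Positivity and boundedness]\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[\rm(i)] If $y\geq0$ is pulsating and $y_t\geq\cL y-Cy$ on $\R^2$ for some constant $C$, then $y>0$ or $y\equiv0$.
\item[\rm(ii)] There is $K>\max(0,r_{\max}/\kappa_{\min})$ such that every nonnegative solution of \eqref{eq:sys} on $\R^2$ satisfies $|w|\leq K$.
\end{enumerate}
\end{lemma}

\begin{proof}
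(i) Suppose that one component vanishes at $(t_0,x_0)$. By the scalar strong maximum principle it vanishes for $t\leq t_0$, hence everywhere because it is pulsating. Since $\mu_u,\mu_v>0$, its differential inequality then forces the other component to vanish.

(ii) This is the usual Keller--Osserman bound. The mutation terms cancel in the equation for $s=u+v$, so
\[
s_t\leq(\sigma s_x)_x+(r_{\max}-\kappa_{\min}s)s.
\]
On $(0,1]\times(-1,1)$ let $g=t^{-1}+(1-x^2)^{-2}$. Each of $g,g_t,g_x,g_{xx}$ is $O(g^2)$. Hence, for a large constant $B$, all translates of $Bg$ are supersolutions. They are infinite on the parabolic boundary, so $s\leq Bg(1,0)=2B$ everywhere.
\end{proof}

We shall rescale solutions, so we put a parameter in front of the nonlinearity. For $\theta\geq0$ and $R\in\R\cup\{\infty\}$, let $\cS(\theta,R)$ be the set of positive pulsating functions $w$ such that $\theta|w|\leq K$ and
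\begin{equation}\label{eq:theta}
w_t=\cL w-\theta|w|\kappa w\qquad\text{in }\{\xi<R\}.
\end{equation}
By Lemma~\ref{lem:basic}, every right traveling wave lies in $\cS(1,\infty)$. For $w\in\cS(\theta,R)$ and $\tau\in\R$, define
\[
m_w(t):=|w(t,0)|,\qquad w^\tau(t,x):=\frac{w(t+\tau,x)}{m_w(\tau)}.
\]
We call $w$ \emph{normalized} if $m_w(0)=1$. Thus $w^\tau$ is a normalized element of $\cS\big(\theta m_w(\tau),R+c\tau\big)$.

\begin{lemma}[Compactness]\label{lem:compact}
Let $z_n\in\cS(\theta_n,R_n)$ be normalized, with $R_n\to\infty$ (the value $R_n=\infty$ is allowed). Along a subsequence, $\theta_n\to\theta$ and $z_n\to z$ in $C^{1,2}_{\mathrm{loc}}$, where $z\in\cS(\theta,\infty)$ is normalized.

Moreover, for each $w\in\cS(1,\infty)$ there is $C>0$ such that
\begin{equation}\label{eq:harnack}
C^{-1}m_w(t-x/c)\leq w_i(t,x)\leq C\,m_w(t-x/c)\qquad\text{on }\R^2,\quad i=1,2.
\end{equation}
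\end{lemma}

\begin{proof}
Note that $\theta_n\leq K$. Adding the two equations in \eqref{eq:theta}, we see that $s=|z_n|$ solves $s_t=(\sigma s_x)_x+a_ns$ in $\{\xi<R_n\}$, with $a_n$ bounded independently of $n$. Any compact set $D$ lies in $\{t<jT\}$ for some integer $j$. For large $n$ the Harnack inequality gives
\[
\max_D|z_n|\leq C_D|z_n(jT,jL)|=C_D|z_n(0,0)|=C_D.
\]
The interior estimates now provide a convergent subsequence. Its limit is nonnegative, pulsating and normalized, hence positive by Lemma~\ref{lem:basic}(i).

In particular, the family $(w^\tau)_{\tau\in\R}$ is precompact and all its limit points are positive. Its components therefore lie between two positive constants on the segment $\{(x/c,x):0\leq x\leq L\}$, and by periodicity on the whole line $\xi=0$. Taking $\tau=t-x/c$ gives \eqref{eq:harnack}.
\end{proof}

\subsection{Growth of small solutions}

Let $\cZ$ be the set of normalized elements of $\cS(0,\infty)$. These are positive pulsating solutions of the linear system $z_t=\cL z$.

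\begin{lemma}[Growth rates for the linearized system]\label{lem:linear}
If $\cZ\neq\varnothing$, then \eqref{eq:root} has real roots $\lambda_-\leq\lambda_+$ such that
\[
c\lambda_-\,z\leq z_t\leq c\lambda_+\,z\qquad\text{on }\R^2,\quad\text{for all }z\in\cZ.
\]
\end{lemma}

\begin{proof}
Consider the values of $\partial_tz_i(t,x)/z_i(t,x)$ for $z\in\cZ$, $i\in\{1,2\}$ and $(t,x)\in\R^2$. Each $z$ is pulsating and $\cZ$ is invariant under $z\mapsto z^\tau$, so all these values are already taken with $t=0$ and $x\in[0,L]$. Since $\cZ$ is compact by Lemma~\ref{lem:compact}, there is a least value. Write it as $c\lambda$, and let $z\in\cZ$ attain it.

Then $z_t-c\lambda z$ is a nonnegative pulsating solution of the linear system, and one of its components has a zero. By Lemma~\ref{lem:basic}(i) it vanishes identically. Hence $z=e^{-\lambda\xi}\Phi(x)$ for some $\Phi>0$, and $\Phi$ is $L$-periodic because $z$ is pulsating. The equation $z_t=\cL z$ now says that $k(\lambda)=c\lambda$. This gives $\lambda_-$. The greatest value gives $\lambda_+$ in the same way.
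\end{proof}

\begin{proposition}[Small solutions grow]\label{prop:growth}
Let $c\geq c^*_R$ and $0<\gamma<c\lambda_c$. There are $\eta\in(0,K]$ and $R_0>0$ such that, whenever $w\in\cS(1,R)$ and $R+c\tau\geq R_0$,
\begin{equation}\label{eq:growth}
m_w(\tau)\leq\eta\quad\Longrightarrow\quad m_w'(\tau)\geq\gamma\,m_w(\tau).
\end{equation}
Consequently, if $w\in\cS(1,\infty)$ and $m_w(0)\leq\eta$, then
\begin{equation}\label{eq:ends}
m_w(t)\leq m_w(0)e^{\gamma t}\quad(t\leq0),\qquad m_w(t)\geq m_w(0)\quad(t\geq0),
\end{equation}
and $w$ is a right traveling wave.
\end{proposition}

\begin{proof}
If the first claim fails, there are $w_n\in\cS(1,R_n)$ and $\tau_n$ with
\[
R_n+c\tau_n\to\infty,\qquad m_{w_n}(\tau_n)\to0,\qquad m_{w_n}'(\tau_n)<\gamma\,m_{w_n}(\tau_n).
\]
By Lemma~\ref{lem:compact}, a subsequence of $w_n^{\tau_n}$ converges to some $z\in\cZ$ with $m_z'(0)\leq\gamma$. But Lemma~\ref{lem:linear} gives $m_z'(0)\geq c\lambda_-\geq c\lambda_c>\gamma$, a contradiction.

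If $R=\infty$, then \eqref{eq:growth} holds for every $\tau$. So $m_w'>0$ at each time when $m_w$ takes the value $m_w(0)\leq\eta$. Hence $m_w$ is below this value for $t<0$ and above it for $t>0$. Integrating \eqref{eq:growth} over $[t,0]$ completes the proof of \eqref{eq:ends}. Finally, \eqref{eq:ends} and \eqref{eq:harnack} give \eqref{eq:limits}.
\end{proof}

\subsection{Proof of existence}

It remains to find a positive pulsating solution that is small at one point. We first do this on half-planes.

\begin{proposition}[Solutions driven by a moving source]\label{prop:source}
Let $c\geq c^*_R$ and $\eta\in(0,K]$. For each $n\in\mathbb N$ there is $w\in\cS(1,n)$ with $m_w(0)\leq\eta$.
\end{proposition}

\begin{proof}
Let $E$ be a positive multiple of $E_{\lambda_c}$ so small that $|E|\leq\eta$ on $\{\xi\geq0\}$. By \eqref{eq:E}, $E_t=\cL E$. Take a smooth function $\chi\geq0$, not identically zero and supported in $[n,n+1]$. On the whole line, consider
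\begin{equation}\label{eq:forced}
w_t=\cL w-|w|\kappa w+\chi(\xi)(E-w),
\end{equation}
with initial data in the nonempty convex set
\[
\cC:=\big\{w_0\in C(\R)^2:\ 0\leq w_0\leq E(0,\cdot),\ |w_0|\leq K\big\}.
\]
There is a unique bounded solution for short times. It is nonnegative, because it solves a linear cooperative system with source $\chi E\geq0$ once $|w|$ is regarded as a coefficient. With $s=|w|$, we then have
\[
(\partial_t-\cL+\chi)(E-w)=|w|\kappa w\geq0,\qquad
s_t\leq(\sigma s_x)_x+(r_{\max}-\kappa_{\min}s)s+\chi\,(K-s).
\]
By comparison, $w\leq E$ and $|w|\leq K$, so the solution is global. Since $E$ is pulsating, the map $Q(w_0):=w(T,\cdot+L)$ sends $\cC$ into itself.

The set $\cC$ is closed in the Banach space of continuous functions with norm $\sup_x|w_0(x)|/\cosh x$. On $\cC$, convergence in this norm is locally uniform convergence. Hence $Q(\cC)$ is precompact by the interior estimates. Since $(\sigma\cosh')'\leq C\cosh$, the semigroup of $\partial_x(\sigma\partial_x)$ increases this norm by at most a factor $e^{Ct}$. The other terms in \eqref{eq:forced} are uniformly Lipschitz on $\{|w|\leq K\}$, so $Q$ is continuous by Duhamel's formula and Gronwall's lemma. By Schauder's theorem, $Q$ has a fixed point.

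Equation \eqref{eq:forced} is invariant under $(t,x)\mapsto(t+T,x+L)$. The solution starting from the fixed point therefore extends to a pulsating solution $w$ on $\R^2$. It is not identically zero, because $\chi E\not\equiv0$. By Lemma~\ref{lem:basic}(i) it is positive. As $\chi(\xi)=0$ for $\xi<n$, we have $w\in\cS(1,n)$. Finally, $m_w(0)\leq|E(0,0)|\leq\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $c\geq c^*_R$. Take $\eta$ and $R_0$ from Proposition~\ref{prop:growth} with $\gamma=c\lambda_c/2$. For $n\geq R_0$, let $w_n\in\cS(1,n)$ be given by Proposition~\ref{prop:source}. We have $0<m_{w_n}(0)\leq\eta$, and by \eqref{eq:growth} the function $m_{w_n}$ grows at least exponentially for $t\geq0$ as long as it is below $\eta$. Hence $m_{w_n}(\tau_n)=\eta$ for some $\tau_n\geq0$, and then $w_n^{\tau_n}\in\cS(\eta,n)$. By Lemma~\ref{lem:compact}, a subsequence converges to a normalized $z\in\cS(\eta,\infty)$. Thus $w:=\eta z$ lies in $\cS(1,\infty)$ and $m_w(0)=\eta$. By Proposition~\ref{prop:growth}, $w$ is a right traveling wave.

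Conversely, let $w$ be a right traveling wave of any speed $c>0$. Then $m_w(-nT)=|w(0,nL)|\to0$ as $n\to\infty$. Let $\tau_n$ minimize $m_w$ on $[-nT,0]$. Then $m_w(\tau_n)\to0$, so for large $n$ we have $\tau_n<0$ and hence $m_w'(\tau_n)\geq0$. By Lemma~\ref{lem:compact}, a subsequence of $w^{\tau_n}$ converges to some $z\in\cZ$ with $m_z'(0)\geq0$. The root $\lambda_+$ in Lemma~\ref{lem:linear} is therefore nonnegative. It is not zero, since $k(0)>0$. Hence $c=k(\lambda_+)/\lambda_+\geq c^*_R$.
\end{proof}

\section{Exponential decay of traveling waves}\label{s:decay}

Let $c\geq c^*_R$. We compare a wave with two solutions $G$ and $H$ of the linearized system, in the manner of the Phragm\'en--Lindel\"of principle. Let $\Lambda$ be the largest root of \eqref{eq:root}. If $c>c^*_R$, then $\Lambda>\lambda_c$. If $c=c^*_R$, then $\Lambda=\lambda_c$ and $k'(\lambda_c)=c$. The principal eigenvalue is algebraically simple, so $\Phi_\lambda$ depends smoothly on $\lambda$ \cite[Chapter VII]{Kato}. Define
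\[
G:=E_\Lambda,\qquad
H:=\begin{cases}
E_{\lambda_c}&\text{if }c>c^*_R,\\[2pt]
-\partial_\lambda E_\lambda\big|_{\lambda=\lambda_c}=e^{-\lambda_c\xi}\big(\xi\Phi_{\lambda_c}-\partial_\lambda\Phi_\lambda|_{\lambda=\lambda_c}\big)&\text{if }c=c^*_R.
\end{cases}
\]
By \eqref{eq:E} and its derivative in $\lambda$, both are pulsating solutions of $z_t=\cL z$. Uniformly as $\xi\to+\infty$,
\begin{equation}\label{eq:GH}
H/h(\xi)-\Phi_{\lambda_c}\to0,\qquad H_i/G_i\to+\infty\quad(i=1,2).
\end{equation}
From here on the two cases are treated together. We write $\Gamma_b$ for the line $\{\xi=b\}$.

\begin{lemma}[Comparison in a strip]\label{lem:strip}
Let $y$ be pulsating, with $y_t\geq\cL y$ in the strip $\{a\leq\xi\leq b\}$. If $y\geq0$ on $\Gamma_a\cup\Gamma_b$, then $y\geq0$ in the strip.
\end{lemma}

\begin{proof}
The strip is compact modulo the translation $(T,L)$, so there is a least $\ep\geq0$ with $y+\ep G\geq0$ in it. If $\ep>0$, a component of $y+\ep G$ vanishes at an interior point $(t_0,x_0)$. By the strong maximum principle it vanishes on the whole section $t=t_0$ of the strip. This is impossible, since it is positive on $\Gamma_a$.
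\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
By Theorem~\ref{thm:exist}, $c\geq c^*_R$. For large $b$ we have $H>0$ on $\Gamma_b$, and we set
\[
M(b):=\max_{i=1,2}\ \max_{\Gamma_b}\frac{w_i}{H_i}.
\]
Since $w_t\leq\cL w$, Lemma~\ref{lem:strip} gives $M\leq\max\big(M(a),M(b)\big)$ on $[a,b]$. Choosing $a$ and $b$ from a sequence that realizes $\liminf_{+\infty}M$, we see that $\alpha:=\lim_{b\to+\infty}M(b)$ exists in $[0,\infty]$.

\medskip\noindent
\textbf{Step 1: $\alpha>0$.} Suppose that $\alpha=0$. Since $|w|\leq K$, there is $C$ such that $w\leq Ce^{\Lambda a}G$ on $\Gamma_a$ for every $a\in\R$. Fix $a$, and choose $B\geq0$ with $H+BG\geq0$ on $\Gamma_a$. For every $\ep>0$, the inequality
\[
w\leq Ce^{\Lambda a}G+\ep(H+BG)
\]
holds on $\Gamma_a$, and on $\Gamma_b$ for all large $b$. By Lemma~\ref{lem:strip} it holds for $\xi\geq a$. Letting $\ep\to0$ and then $a\to-\infty$ gives $w\equiv0$, which is false.

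\medskip\noindent
\textbf{Step 2: $\alpha<\infty$.} Choose $\nu\in(\lambda_c,2\lambda_c)$ with $k(\nu)\neq c\nu$. Since $\inf m_w=0$, we can apply \eqref{eq:ends} with $\gamma=c\nu/2$ to a time translate of $w$. Together with \eqref{eq:harnack} and $|w|\leq K$, this gives $|w|=O(e^{-\nu\xi/2})$ on $\R^2$. Hence $|w|\kappa w\leq CE_\nu$ for some $C$. By \eqref{eq:E},
\[
W:=w+\frac{C}{c\nu-k(\nu)}E_\nu\qquad\text{satisfies}\qquad W_t\geq\cL W.
\]
Suppose that $\alpha=\infty$. By \eqref{eq:harnack} and \eqref{eq:GH}, both ratios $w_i/H_i$ are bounded below on $\Gamma_b$ by a fixed positive multiple of $M(b)$ for large $b$. Since $\nu>\lambda_c$, it follows that $W_i/H_i\to+\infty$ uniformly as $\xi\to+\infty$. Choose $B\geq0$ with $W+BG\geq0\geq H-BG$ on $\Gamma_0$. For every $N>0$, the inequality
\[
W+BG\geq N(H-BG)
\]
holds on $\Gamma_0$, and on $\Gamma_b$ for all large $b$. By Lemma~\ref{lem:strip} it holds for $\xi\geq0$. But $H-BG>0$ for large $\xi$ by \eqref{eq:GH}, so letting $N\to\infty$ gives a contradiction.

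\medskip\noindent
\textbf{Step 3: convergence.} We finish with the strong maximum principle, as in \cite{Ham,GM2}. Let $b_n\to+\infty$ and $\tau_n=-b_n/c$. By Step 2, \eqref{eq:harnack} and \eqref{eq:GH}, the numbers $m_w(\tau_n)/h(b_n)$ are bounded. In particular $m_w(\tau_n)\to0$. By Lemma~\ref{lem:compact} and \eqref{eq:GH}, along a subsequence,
\[
\frac{w(t+\tau_n,x)}{h(b_n)}\to z(t,x),\qquad \frac{H(t+\tau_n,x)}{h(b_n)}\to E_{\lambda_c}(t,x)
\]
locally uniformly, where $z$ is a pulsating solution of $z_t=\cL z$. By periodicity, the convergence is uniform on each line $\Gamma_b$. Since $M(b+b_n)\to\alpha$ for every $b$, the function $\alpha E_{\lambda_c}-z$ is nonnegative and one of its components has a zero. Lemma~\ref{lem:basic}(i) gives $z=\alpha E_{\lambda_c}$. The convergence on $\Gamma_0$ now reads
\[
\max_{\Gamma_{b_n}}\Big|\frac{w}{h(b_n)}-\alpha\Phi_{\lambda_c}\Big|\to0.
\]
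Every sequence $b_n\to+\infty$ has a subsequence with this property, which proves the theorem.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AG} M.~Alfaro and Q.~Griette. Pulsating fronts for Fisher--KPP systems with mutations as models in evolutionary epidemiology. \emph{Nonlinear Anal. Real World Appl.} \textbf{42} (2018), 255--289.

\bibitem{AS} D.~G. Aronson and J.~Serrin. Local behavior of solutions of quasilinear parabolic equations. \emph{Arch. Rational Mech. Anal.} \textbf{25} (1967), 81--122.

\bibitem{BH} H.~Berestycki and F.~Hamel. Front propagation in periodic excitable media. \emph{Comm. Pure Appl. Math.} \textbf{55} (2002), 949--1032.

\bibitem{BHR} H.~Berestycki, F.~Hamel and L.~Roques. Analysis of the periodically fragmented environment model: II. Biological invasions and pulsating travelling fronts. \emph{J. Math. Pures Appl.} \textbf{84} (2005), 1101--1146.

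\bibitem{BNPR} H.~Berestycki, G.~Nadin, B.~Perthame and L.~Ryzhik. The non-local Fisher--KPP equation: travelling waves and steady states. \emph{Nonlinearity} \textbf{22} (2009), 2813--2844.

\bibitem{DDG} L.~Deng, A.~Ducrot and Q.~Griette. Front propagation into unstable states for periodic monotone reaction-diffusion systems. arXiv:2503.11369 (2025).

\bibitem{DLX} L.-J. Du, W.-T. Li and M.-Z. Xin. Uniqueness and stability of monostable pulsating fronts for multi-dimensional reaction-diffusion-advection systems in periodic media. arXiv:2504.19447 (2025).

\bibitem{Gir} L.~Girardin. Non-cooperative Fisher--KPP systems: traveling waves and long-time behavior. \emph{Nonlinearity} \textbf{31} (2018), 108--164.

\bibitem{GN} L.~Girardin and G.~Nadin. Planar pulsating traveling wave solutions of non-cooperative Fisher--KPP systems in space-time periodic media. arXiv:2506.22003 (2025).

\bibitem{GM0} Q.~Griette and H.~Matano. Propagation dynamics of solutions to spatially periodic reaction-diffusion systems with hybrid nonlinearity. arXiv:2108.10862 (2021).

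\bibitem{GM1} Q.~Griette and H.~Matano. Front propagation in hybrid reaction-diffusion epidemic models with spatial heterogeneity. Part I (2025).

\bibitem{GM2} Q.~Griette and H.~Matano. Front propagation in hybrid reaction-diffusion epidemic models with spatial heterogeneity. Part II: Pulsating traveling waves. arXiv:2607.11869 (2026).

\bibitem{GR} Q.~Griette and G.~Raoul. Existence and qualitative properties of travelling waves for an epidemiological model with mutations. \emph{J. Differential Equations} \textbf{260} (2016), 7115--7151.

\bibitem{Ham} F.~Hamel. Qualitative properties of monostable pulsating fronts: exponential decay and monotonicity. \emph{J. Math. Pures Appl.} \textbf{89} (2008), 355--399.

\bibitem{Kato} T.~Kato. \emph{Perturbation Theory for Linear Operators}. 2nd ed., Springer, 1976.

\bibitem{Lie} G.~M. Lieberman. \emph{Second Order Parabolic Differential Equations}. World Scientific, 1996.

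\bibitem{PW} M.~H. Protter and H.~F. Weinberger. \emph{Maximum Principles in Differential Equations}. Springer, 1984.

\bibitem{Wei} H.~F. Weinberger. On spreading speeds and traveling waves for growth and migration models in a periodic habitat. \emph{J. Math. Biol.} \textbf{45} (2002), 511--548.

\end{thebibliography}

\end{document}
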